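\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qU}{\hat{q}_{\pi_{U,A}}}
\newcommand{\qm}{\hat{q}_{\mathrm{mre}}}
\newcommand{\pf}{\noindent{\bf Proof. }}

\begin{document}

\begin{center}
{\bf On uniform priors and predictive density estimation with convex additional information}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
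{\small
A predictive density for $Y_1\sim N_p(\theta_1,\sigma_Y^2I_p)$ is to be built from independent observations $X_i\sim N_p(\theta_i,\sigma_i^2I_p)$, $i=1,2$, when $\theta_1-\theta_2$ is known to lie in a convex set $A$. Marchand and Sadeghkhani showed that the Bayes predictive density $\qU$ for the truncated uniform prior dominates the minimum risk equivariant one under reverse Kullback-Leibler loss and, for $p=1$, under Kullback-Leibler loss. They asked for a general result. We determine its exact range among the $\alpha$-divergence losses, $-1\le\alpha\le1$: whatever the variances, dominance holds for every proper closed convex $A$ with non-empty interior if and only if $p=1$ or $|\alpha|=1$. In all other cases, Hellinger loss included, every acute wedge gives a counterexample, and $\qU$ is then not minimax. For orthants, rectangles, balls and their products, on the other hand, dominance holds for all $\alpha$, all $p$ and all variances. The positive and the negative findings for $|\alpha|<1$ come from a single covariance representation of the difference in risks.
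}

\section{Introduction}

\subsection{Problem and model}

Let
\begin{equation}\label{model}
X_1\sim N_p(\theta_1,\sigma_1^2I_p),\qquad X_2\sim N_p(\theta_2,\sigma_2^2I_p),\qquad Y_1\sim N_p(\theta_1,\sigma_Y^2I_p)
\end{equation}
be independent, with known positive variances. One observes $X=(X_1,X_2)$ and wishes to estimate the density $q_{\theta_1}$ of $Y_1$, knowing that $\theta=(\theta_1,\theta_2)$ satisfies $\theta_1-\theta_2\in A$. We take $A$ in the class $\mathcal{C}_p$ of closed convex subsets of $\R^p$ with non-empty interior, other than $\R^p$ itself. The standard examples are:
\begin{enumerate}
\item[{\bf (i)}] the orthant $[0,\infty)^p$, which orders the two means coordinate by coordinate;
\item[{\bf (ii)}] the rectangles $\prod_{i=1}^p[-m_i,m_i]$;
\item[{\bf (iii)}] the balls $\{z:\|z\|\le m\}$.
\end{enumerate}
A point $a\in A$ is called an {\em apex} of $A$ if $c(A-a)=A-a$ for all $c>0$. An interior point of a set in $\mathcal{C}_p$ is never an apex.

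\subsection{Predictive density estimation}

A predictive density $\hat q(\cdot;x)$ is assessed by the $\alpha$-divergence loss
\[
L_\alpha(\theta,\hat q)=\int_{\R^p}h_\alpha\!\left(\frac{\hat q(y;x)}{q_{\theta_1}(y)}\right)q_{\theta_1}(y)\,dy,
\qquad
h_\alpha(z)=\begin{cases}\frac{4}{1-\alpha^2}\,(1-z^{(1+\alpha)/2}) & |\alpha|<1,\\ z\log z & \alpha=1,\\ -\log z & \alpha=-1,\end{cases}
\]
and by the risk $R_\alpha(\theta,\hat q)=\E_\theta L_\alpha(\theta,\hat q(\cdot;X))$. The values $\alpha=-1,0,1$ correspond to Kullback-Leibler, Hellinger and reverse Kullback-Leibler loss. For a given $\alpha$, we compare two procedures. The first is the minimum risk equivariant density
\[
\qm(\cdot;x)\sim N_p\big(x_1,(\sigma_Y^2+\tfrac{1-\alpha}{2}\sigma_1^2)I_p\big),
\]
which ignores the constraint and has constant risk. The second is the generalized Bayes density $\qU$ for the loss $L_\alpha$ and the prior $\pi_{U,A}(\theta)=\mathbb{I}_A(\theta_1-\theta_2)$. We write
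\[
\Delta_\alpha(\theta)=R_\alpha(\theta,\qm)-R_\alpha(\theta,\qU).
\]
Thus $\qU$ dominates $\qm$ when $\Delta_\alpha\ge0$ on $\{\theta:\theta_1-\theta_2\in A\}$, with strict inequality somewhere on this set.

The prototype of such results is the theorem of Hartigan (2004): if $Z\sim N_p(\mu,\sigma^2I_p)$ with $\mu\in A\in\mathcal{C}_p$, then the posterior mean for the uniform prior on $A$ dominates $Z$ under squared error loss. Fourdrinier et al.\ (2011) proved the one-sample predictive analogue under Kullback-Leibler loss, following the work of George, Liang and Xu (2006) on the unrestricted problem. For model (\ref{model}), Marchand and Sadeghkhani (2017) proved that $\qU$ dominates $\qm$ in two situations:
\begin{enumerate}
\item[{\bf (I)}] $\alpha=1$ and $A\in\mathcal{C}_p$ (their Example 4.1, a consequence of Hartigan's theorem);
\item[{\bf (II)}] $\alpha=-1$, $p=1$, and $A$ a half-line or an interval (their Theorems 4.1 and 4.2).
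\end{enumerate}
Their concluding section raises the question of a general dominance result.

Much less is known for $|\alpha|<1$. The improvements under constraints given by Marchand and Sadeghkhani (2017) and by L'Moudden and Marchand (2018) for these losses modify the mean or the variance of a normal density, and do not concern $\qU$. Without constraints, Maruyama and Ohnishi (2016) obtained Bayesian dominance for the harmonic prior, subject to a bound on the ratio of the variances. We know of no earlier result on the dominance of $\qU$ for $|\alpha|<1$, even when $p=1$.

\subsection{Description of main findings}

Our main result, Theorem \ref{main}, states that, for any given variances,
\begin{center}
{\em $\qU$ dominates $\qm$ for every $A\in\mathcal{C}_p$ if and only if $p=1$ or $|\alpha|=1$.}
\end{center}
In dimension two or more, Hartigan's phenomenon is therefore universal at both ends of the $\alpha$-divergence family and at no value in between.

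Section 2 reduces $\Delta_\alpha$ to a standard form, and expresses its derivative along the heat flow through a covariance (Proposition \ref{identity}). Section 3 contains the risk comparisons. Theorem \ref{KL} treats Kullback-Leibler loss for all convex sets, and allows for misspecified variances. Theorem \ref{products} proves dominance for $|\alpha|<1$ and all products of balls, half-lines and lines; this settles cases {\bf (i)}--{\bf (iii)} for every loss and dimension. Theorem \ref{wedge} shows that, for $|\alpha|<1$, the difference in risks at the apex of a wedge of angle $\omega$ has the sign of $\omega-\pi/2$. Section 4 deduces further counterexamples, among them the simple order cone and some compact centrally symmetric sets.

\section{Bayesian predictive densities and their risks}

\subsection{A standard form for the difference in risks}

We denote by $\phi_t$ the $N(0,tI)$ density in the dimension indicated by its argument, by $\phi$ the case $t=1$, and by $\Phi$ the $N(0,1)$ c.d.f. We write $P_th=\phi_t*h$. For $-1\le\alpha<1$, set
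\begin{gather*}
n=\frac{2}{1-\alpha}\in[1,\infty),\qquad b=1-\frac1n=\frac{1+\alpha}{2},\qquad \tau^2=\sigma_Y^2+\frac{\sigma_1^2}{n},\\
\beta=\frac{\sigma_1^2}{\sigma_1^2+n\sigma_Y^2},\qquad \sigma_T^2=\sigma_2^2+(1-\beta)\sigma_1^2,\qquad s=\frac{\beta^2\tau^2}{\sigma_T^2}>0.
\end{gather*}
The number $n$ need not be an integer. By Lemma 2.1 of Marchand and Sadeghkhani (2017), which specializes a formula of Corcuera and Giummol\`e (1999),
\begin{equation}\label{bayes}
\qU(y;x)\propto\qm(y;x)\,\{\mathbb{P}(T\in A)\}^n,\qquad T\sim N_p\big(x_1-x_2+\beta(y-x_1),\,\sigma_T^2I_p\big).
\end{equation}
For a closed convex $B\subseteq\R^p$ with non-empty interior, $t>0$ and $\mu\in\R^p$, define
\[
M(w)=\int_B\phi(w-z)\,dz,\qquad F_t=P_t(M^n),
\]
\begin{equation}\label{rho}
\rho_B(t,\mu)=\int_{\R^p}\int_{\R^p}\frac{M(w)^{n-1}}{F_t(v)^{b}}\,\phi(w-\mu)\,\phi_t(v-w)\,dw\,dv .
\end{equation}
The function $M$ is smooth, $0<M\le1$, and $\nabla M$ is bounded. The next lemma is the two-sample form of a calculation in Section 2 of Maruyama and Ohnishi (2016).

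\begin{lemma}\label{reduction}
In model (\ref{model}), let $B=A/\sigma_T$ and $\mu=(\theta_1-\theta_2)/\sigma_T$.
\begin{enumerate}
\item[{\bf (a)}] For $-1\le\alpha<1$,
\[
\frac{\qU(y;x)}{\qm(y;x)}=\frac{M(w)^n}{F_s(v)},\qquad\text{where }\ v=\frac{x_1-x_2}{\sigma_T},\quad w=v+\frac{\beta(y-x_1)}{\sigma_T}.
\]
\item[{\bf (b)}] For $|\alpha|<1$,
\[
\Delta_\alpha(\theta)=\frac{4\,(1-\beta)^{pb/2}}{1-\alpha^2}\,\big\{\rho_B(s,\mu)-1\big\}.
\]
\end{enumerate}
\end{lemma}

\pf {\bf (a)} In (\ref{bayes}) we have $\mathbb{P}(T\in A)=M(w)$. When $y$ has density $\qm(\cdot;x)$, the vector $w$ is $N_p(v,sI_p)$. The normalizing constant is therefore $F_s(v)$.

{\bf (b)} Let $p_\theta$ be the density of $X$. By {\bf (a)},
\[
\Delta_\alpha(\theta)=\frac{4}{1-\alpha^2}\iint\left\{\frac{M(w)^{n-1}}{F_s(v)^b}-1\right\}\qm(y;x)^b\,q_{\theta_1}(y)^{1/n}\,p_\theta(x)\,dy\,dx .
\]
Replace $(x_1,y)$ by $d=y-x_1$ and $u=x_1+\beta d$, a change of variables which preserves volume. We have
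\[
\frac{\|y-\theta_1\|^2}{n\sigma_Y^2}+\frac{\|x_1-\theta_1\|^2}{\sigma_1^2}=\frac{\|d\|^2}{n\tau^2}+\frac{\|u-\theta_1\|^2}{(1-\beta)\sigma_1^2},
\]
as well as $\sigma_Y^2/\tau^2=1-\beta$. Hence
\[
\qm(y;x)^b\,q_{\theta_1}(y)^{1/n}\,p_\theta(x)=(1-\beta)^{pb/2}\,\phi_{\tau^2}(d)\,\phi_{(1-\beta)\sigma_1^2}(u-\theta_1)\,\phi_{\sigma_2^2}(x_2-\theta_2).
\]
Under the product of these three normal densities, $w=(u-x_2)/\sigma_T$ and $v-w=-\beta d/\sigma_T$ are independent, with distributions $N_p(\mu,I_p)$ and $N_p(0,sI_p)$. This yields (\ref{rho}) with $t=s$. \qed

\begin{remark}\label{invariance}
Three properties can be read off (\ref{rho}). First, $\rho_B(t,\mu)$ is unchanged when the same isometry of $\R^p$ is applied to $B$ and to $\mu$. Second, $\rho_{\R^p}\equiv1$. Third, since $M$ and $F_t$ factor over Cartesian products,
\[
\rho_{B_1\times B_2}\big(t,(\mu_1,\mu_2)\big)=\rho_{B_1}(t,\mu_1)\,\rho_{B_2}(t,\mu_2).
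\]
\end{remark}

\subsection{A covariance representation}

It will be useful to average over $\mu$. Let $n>1$, let $\lambda$ be a compactly supported probability measure on $\R^p$, and put
\[
f(w)=\int\phi(w-\mu)\,d\lambda(\mu),\qquad G_t=P_t(M^{n-1}f),\qquad \xi(w)=-\frac{\nabla M(w)}{f(w)} .
\]
By Tonelli's theorem,
\[
\bar\rho(t):=\int\rho_B(t,\mu)\,d\lambda(\mu)=\int_{\R^p}G_t(v)\,F_t(v)^{-b}\,dv .
\]
We write $\E_{t,v}$ and $\Cov_{t,v}$ for expectation and covariance when $W$ has the density
\begin{equation}\label{tilted}
w\longmapsto \frac{M(w)^{n-1}f(w)\,\phi_t(v-w)}{G_t(v)},
\end{equation}
and we define
\[
C(t,v)=\sum_{i=1}^p\Cov_{t,v}\big(\xi_i(W),W_i\big).
\]
These covariances exist because $f\xi$ is bounded.

\begin{proposition}\label{identity}
For $n>1$, we have $\lim_{t\downarrow0}\bar\rho(t)=1$ and
\begin{equation}\label{derivative}
\frac{d}{dt}\,\bar\rho(t)=\frac{n-1}{2t}\int_{\R^p}\frac{G_t(v)^2}{F_t(v)^{1+b}}\;C(t,v)\,dv,\qquad t>0 .
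\end{equation}
Consequently, if $C$ is everywhere positive, everywhere zero, or everywhere negative, then the same is true of $\bar\rho(t)-1$ for $t>0$.
\end{proposition}

\pf Since $\lambda$ has compact support, $f(w)\le Ke^{-\|w\|^2/4}$ for a constant $K$ depending only on $\lambda$. H\"older's inequality gives $G_t\le F_t^{\,b}\,\{P_t(f^n)\}^{1/n}$, and so
\begin{equation}\label{envelope}
0<G_t(v)F_t(v)^{-b}\le K\exp\left(-\frac{\|v\|^2}{2nt+4}\right).
\end{equation}
As $t\downarrow0$, we have $F_t\to M^n$ and $G_t\to M^{n-1}f$ pointwise, so that $G_tF_t^{-b}\to f$. Dominated convergence gives $\bar\rho(t)\to1$.

Both $F=F_t$ and $G=G_t$ solve the heat equation $\partial_t=\frac12\nabla^2$, where $\nabla^2$ is the Laplacian in $v$. Therefore
\begin{align}
\partial_t(GF^{-b})&=\tfrac12F^{-b}\,\nabla^2G-\tfrac b2\,GF^{-1-b}\,\nabla^2F\nonumber\\
&=\tfrac12\dv(F^{-b}\nabla G)-\tfrac b2\,F^{-1-b}\big(G\,\nabla^2F-\nabla F\cdot\nabla G\big)\nonumber\\
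&=\tfrac12\dv(F^{-b}\nabla G)-\tfrac b2\,G^2F^{-1-b}\dv(\nabla F/G).\label{pointwise}
\end{align}
By (\ref{envelope}) and Lemma \ref{growth} of the Appendix, each term above, as well as $F^{-b}\partial_iG$ and $\partial_i(F^{-b}\partial_iG)$, is bounded by a polynomial in $\|v\|$ times a Gaussian function, uniformly for $t$ in compact subsets of $(0,\infty)$. We may thus differentiate $\bar\rho$ under the integral sign, and the first term of (\ref{pointwise}) integrates to zero.

For the second term, note that $\nabla F=nP_t(M^{n-1}\nabla M)=-n\,G\,\E_{t,v}\xi(W)$. The densities (\ref{tilted}) form an exponential family with natural parameter $v/t$, whence
\[
\frac{\partial}{\partial v_i}\E_{t,v}\xi_i(W)=\frac1t\Cov_{t,v}\big(\xi_i(W),W_i\big).
\]
Thus $\dv(\nabla F/G)=-nC(t,v)/t$. Since $bn=n-1$, we obtain (\ref{derivative}). \qed

\begin{remark}
Interpolation in the variance goes back to George, Liang and Xu (2006). Maruyama and Ohnishi (2016) used it for $|\alpha|<1$ to obtain a superharmonicity condition for improvement at all $\mu\in\R^p$. The advantage of (\ref{derivative}) is that the sign of its integrand depends on $\mu$, through $\xi$. It can therefore distinguish the parameter values which satisfy the constraint from those which do not.
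\end{remark}

As in Hartigan's argument, we compute $\nabla M$ with the divergence theorem. If $B$ is a ball or a planar wedge, with inward unit normal $\nu$ and surface measure $dS$, then
\begin{equation}\label{gradient}
\nabla M(w)=\int_{\partial B}\phi(w-z)\,\nu(z)\,dS(z).
\end{equation}
For $p=1$, $dS$ is counting measure.

\section{Bayesian dominance results}

\subsection{Kullback-Leibler loss}

For this loss a direct comparison is enough. We allow the true variances of $X_1,X_2,Y_1$ to be $a_1^2\sigma_1^2$, $a_2^2\sigma_2^2$, $a_Y^2\sigma_Y^2$, while both predictive densities are computed from the nominal ones. With $n=1$, put
\[
\sigma_U^2=\frac{(1-\beta)^2a_1^2\sigma_1^2+a_2^2\sigma_2^2+\beta^2a_Y^2\sigma_Y^2}{\sigma_T^2},\qquad
\sigma_V^2=\frac{a_1^2\sigma_1^2+a_2^2\sigma_2^2}{\sigma_1^2+\sigma_2^2}.
\]
Both quantities equal $1$ when the variances are correctly specified.

The following result extends Theorems 4.1--4.3 of Marchand and Sadeghkhani (2017) to all convex sets, by a multivariate form of their argument. For correctly specified variances, it is the two-sample counterpart of the theorem of Fourdrinier et al.\ (2011) quoted above.

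\begin{theorem}\label{KL}
Let $\alpha=-1$, $A\in\mathcal{C}_p$ and $\sigma_U^2\le\sigma_V^2$. Then $\qU$ dominates $\qm$. For correctly specified variances and $\theta_1-\theta_2\in A$, the risks are equal if and only if $\theta_1-\theta_2$ is an apex of $A$.
\end{theorem}

\pf Take $B$ and $\mu\in B$ as in Lemma \ref{reduction}, and let $D=B-\mu$ and $\tilde D=D/\sqrt{1+s}$. For $Z\sim N_p(0,I_p)$, set
\begin{align*}
H(z)&=\log M(\mu+z)=\log\mathbb{P}(z+Z\in D),\\
\tilde H(z)&=\log F_s(\mu+\sqrt{1+s}\,z)=\log\mathbb{P}(z+Z\in\tilde D).
\end{align*}
Both functions are non-positive and grow at most quadratically in absolute value. Here $1+s=(\sigma_1^2+\sigma_2^2)/\sigma_T^2$. Evaluated at $(X,Y_1)$, the vectors $w$ and $v$ of Lemma \ref{reduction} thus have distributions $N_p(\mu,\sigma_U^2I_p)$ and $N_p(\mu,(1+s)\sigma_V^2I_p)$. It follows that
\[
\Delta_{-1}(\theta)=\big\{\E H(\sigma_UZ)-\E H(\sigma_VZ)\big\}+\E\big\{H(\sigma_VZ)-\tilde H(\sigma_VZ)\big\}.
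\]
A convolution of log-concave functions is log-concave (Pr\'ekopa, 1973), so $H$ is concave. The function $c\mapsto\E H(cZ)$ is then even and concave, hence non-increasing on $[0,\infty)$. The first term is therefore non-negative, and it vanishes if $\sigma_U=\sigma_V$.

Since $D$ is convex and contains $0$, we have $\tilde D\subseteq D$, and the second term is non-negative. By iteration and convexity, $\tilde D=D$ holds exactly when $\mu$ is an apex of $B$, and the second term then vanishes. Otherwise $D\setminus\tilde D$ has positive measure, because $\tilde D$ is closed and $D$ is the closure of its interior. In that case $H>\tilde H$ everywhere. \qed

\subsection{The losses with $|\alpha|<1$: orthants, rectangles and balls}

\begin{theorem}\label{products}
Consider model (\ref{model}) with $|\alpha|<1$. Suppose that $A\in\mathcal{C}_p$ is isometric to a Cartesian product in which each factor is a line, a half-line, or a Euclidean ball of any dimension and radius. Then $\qU$ dominates $\qm$. For $\theta_1-\theta_2\in A$, the risks are equal if and only if $\theta_1-\theta_2$ is an apex of $A$.
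\end{theorem}

\pf A point is an apex of a product exactly when each of its components is an apex of the corresponding factor. By Lemma \ref{reduction} and Remark \ref{invariance}, it suffices to prove the following two statements for all $t>0$.

\medskip
\noindent{\bf (I)} {\em If $B=[0,\infty)$, then $\rho_B(t,\mu)-1$ has the sign of $\mu$.}

Take for $\lambda$ the point mass at $\mu$. Then $M=\Phi$ and $\xi(w)=-e^{-\mu w+\mu^2/2}$. This function is strictly increasing for $\mu>0$, constant for $\mu=0$, and strictly decreasing for $\mu<0$. Hence $C(t,v)$ has the sign of $\mu$, and Proposition \ref{identity} applies.

\medskip
\noindent{\bf (II)} {\em If $B=\{z\in\R^k:\|z\|\le m\}$, with $k\ge1$ and $m>0$, then $\rho_B(t,\mu)>1$ for all $\mu\in B$.}

Let $r=\|\mu\|\le m$, let $U$ be uniform on the unit sphere of $\R^k$, and take for $\lambda$ the distribution of $rU$. By orthogonal invariance, $\bar\rho(t)=\rho_B(t,\mu)$. Put $\psi(u)=\E e^{uU_1}$ and $\ell=\psi'/\psi$. We have $\ell(0)=0$, and $\ell$ is strictly increasing because $\log\psi$ is the cumulant generating function of a non-degenerate variable. From the definition of $f$ and from (\ref{gradient}),
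\[
f(w)=e^{-r^2/2}\,\phi(w)\,\psi(r\|w\|),\qquad
-\nabla M(w)=\kappa\,\phi(w)\,\E\big(Ue^{mU\cdot w}\big)=\kappa\,\phi(w)\,\psi'(m\|w\|)\frac{w}{\|w\|},
\]
with a constant $\kappa>0$. Consequently,
\[
\xi(w)=g(\|w\|)\,\frac{w}{\|w\|},\qquad g(u)=\kappa\,e^{r^2/2}\,\ell(mu)\,\frac{\psi(mu)}{\psi(ru)} .
\]
For $u\ge0$, the last ratio has logarithmic derivative $m\ell(mu)-r\ell(ru)\ge0$. Thus $g$ is non-negative and strictly increasing on $[0,\infty)$. By the Cauchy-Schwarz inequality,
\[
\big(\xi(w)-\xi(\tilde w)\big)\cdot(w-\tilde w)\ge\big(g(\|w\|)-g(\|\tilde w\|)\big)\big(\|w\|-\|\tilde w\|\big),
\]
and the right side is positive whenever $\|w\|\ne\|\tilde w\|$. If $W$ and $\tilde W$ are independent with density (\ref{tilted}), we conclude that
\[
C(t,v)=\tfrac12\,\E\big\{(\xi(W)-\xi(\tilde W))\cdot(W-\tilde W)\big\}>0 .
\]
Proposition \ref{identity} completes the proof. \qed

\subsection{The losses with $|\alpha|<1$: wedges}

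For $0<\omega<\pi$, let
\[
K_\omega=\{z\in\R^2:\ z_2\ge0,\ z_1\ge z_2\cot\omega\}
\]
be the planar wedge of angle $\omega$. At its apex, the two Kullback-Leibler risks agree for every $\omega$, by Theorem \ref{KL}. For $|\alpha|<1$, they agree only for the right angle.

\begin{theorem}\label{wedge}
Consider model (\ref{model}) with $|\alpha|<1$, $p\ge2$ and $A=K_\omega\times\R^{p-2}$. If $\theta_1=\theta_2$, then
\[
\Delta_\alpha(\theta)<0\ \text{ for }\omega<\tfrac\pi2,\qquad
\Delta_\alpha(\theta)=0\ \text{ for }\omega=\tfrac\pi2,\qquad
\Delta_\alpha(\theta)>0\ \text{ for }\omega>\tfrac\pi2 .
\]
In particular, for $\omega<\pi/2$, the density $\qU$ does not dominate $\qm$ and is not minimax.
\end{theorem}

\pf By Lemma \ref{reduction} and Remark \ref{invariance}, we must show that $\rho_B(s,0)-1$ has the sign of $-\cot\omega$ when $B=K_\omega$. We use Proposition \ref{identity} with $f=\phi$.

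Let $e_1,e_2$ be the unit vectors along the two edges of $B$, and let $\nu_j$ be the inward unit normal to the edge spanned by $e_j$. Formula (\ref{gradient}) gives
\[
\xi(w)=-\sum_{j=1}^2J(e_j\cdot w)\,\nu_j,\qquad J(u)=\int_0^\infty e^{uy-y^2/2}\,dy .
\]
The function $J$ is strictly increasing, and $J(e_j\cdot w)\phi(w)$ is bounded. Hence
\begin{equation}\label{wedgecov}
C(t,v)=-\sum_{j=1}^2\Cov_{t,v}\big(J(e_j\cdot W),\,\nu_j\cdot W\big),
\end{equation}
with both covariances finite. It remains to show that each of them has the sign of $\cot\omega$.

Fix $j$ and use the orthonormal coordinates $w_1=e_j\cdot w$, $w_2=\nu_j\cdot w$. For either value of $j$, the wedge is $\{z_2\ge0,\ z_1\ge z_2\cot\omega\}$ in these coordinates, so that
\[
M(w)=\int_0^\infty\Phi(w_1-y\cot\omega)\,\phi(w_2-y)\,dy .
\]
For fixed $w$, let $S$ be a random variable on $(0,\infty)$ with density proportional to this integrand. Then $\partial_2\log M(w)=\E S-w_2$, and
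\[
\partial_1\partial_2\log M(w)=\Cov\Big(S,\ \frac{\phi}{\Phi}(w_1-S\cot\omega)\Big).
\]
The inverse Mills ratio $\phi/\Phi$ is strictly decreasing. Therefore $\partial_1\partial_2\log M$ has the sign of $\cot\omega$ at every point.

The factor $\phi(w)\phi_t(v-w)$ in (\ref{tilted}) is a function of $w_1$ times a function of $w_2$. The logarithm of the density (\ref{tilted}) thus has mixed derivative $(n-1)\,\partial_1\partial_2\log M$, where $n>1$. If $\cot\omega>0$, the conditional densities of $W_2$ given $W_1=w_1$ have a strictly increasing likelihood ratio, and so $\chi(w_1)=\E_{t,v}(W_2\mid W_1=w_1)$ is strictly increasing. In the same way, $\chi$ is strictly decreasing if $\cot\omega<0$, and constant if $\cot\omega=0$. As $J$ is strictly increasing,
\[
\Cov_{t,v}\big(J(W_1),W_2\big)=\Cov_{t,v}\big(J(W_1),\chi(W_1)\big)
\]
has the sign of $\cot\omega$. With (\ref{wedgecov}), this establishes the three stated signs.

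Finally, $\qm$ has constant risk. For $\omega<\pi/2$, the maximum risk of $\qU$ over the restricted parameter space therefore exceeds that of $\qm$. \qed

\subsection{The exact range of dominance}

We can now answer the question described in the Introduction.

\begin{theorem}\label{main}
Consider model (\ref{model}) with any given $p\ge1$, $\sigma_1^2$, $\sigma_2^2$, $\sigma_Y^2$, and the loss $L_\alpha$ with $\alpha\in[-1,1]$.
\begin{enumerate}
\item[{\bf (a)}] The Bayes predictive density $\qU$ dominates $\qm$ for every $A\in\mathcal{C}_p$ if and only if $p=1$ or $|\alpha|=1$.
\item[{\bf (b)}] If $A\in\mathcal{C}_p$ is an orthant, a rectangle, a ball, or more generally a set as in Theorem \ref{products}, then $\qU$ dominates $\qm$ for all $p$ and $\alpha$.
\end{enumerate}
\end{theorem}

\pf Dominance for all $A\in\mathcal{C}_p$ is given by Theorem \ref{KL} when $\alpha=-1$, and by Example 4.1 of Marchand and Sadeghkhani (2017) when $\alpha=1$. Now let $|\alpha|<1$. Part {\bf (b)} is then Theorem \ref{products}. That theorem also covers all of $\mathcal{C}_1$, whose members are half-lines and one-dimensional balls. For $p\ge2$, Theorem \ref{wedge} provides members of $\mathcal{C}_p$ for which dominance fails. \qed

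\section{Examples and further comments}

The failure found in Theorem \ref{wedge} carries over to polyhedra with an acute dihedral angle.

\begin{corollary}\label{polyhedra}
Fix $|\alpha|<1$ and the variances. Let $A_0=\{z:\nu_j\cdot z\ge d_j,\ j=1,\ldots,k\}\in\mathcal{C}_p$, with unit vectors $\nu_j$. Suppose that $-1<\nu_1\cdot\nu_2<0$, and that at some point $a\in A_0$ the first two inequalities, and only those, are equalities. Then, for all sufficiently large $c$, the information set $A=cA_0$ gives $\Delta_\alpha(\theta)<0$ at $\theta_1-\theta_2=ca$. If all the $d_j$ are zero, then $\qU$ neither dominates $\qm$ nor is minimax for $A=A_0$ itself.
\end{corollary}

\pf As $c\uparrow\infty$, the sets $B_c=c(A_0-a)/\sigma_T$ increase to $B_\infty=\{z:\nu_1\cdot z\ge0,\ \nu_2\cdot z\ge0\}$. This is an orthogonal image of $K_\omega\times\R^{p-2}$, with $\cos\omega=-\nu_1\cdot\nu_2\in(0,1)$. Take $f=\phi$. The functions $M$, $F_s$ and $G_s$ associated with $B_c$ converge pointwise to those associated with $B_\infty$. Since the bound (\ref{envelope}) does not depend on the set, $\rho_{B_c}(s,0)\to\rho_{B_\infty}(s,0)$, and the limit is less than $1$ by Theorem \ref{wedge}. Lemma \ref{reduction} and Remark \ref{invariance} give the first assertion. For the second, note that $cA_0=A_0$ when all the $d_j$ are zero. \qed

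\begin{example} (Simple order) Let $p\ge3$ and $A=\{z:z_1\le z_2\le\cdots\le z_p\}$, so that the differences $\theta_{1,i}-\theta_{2,i}$ are known to be non-decreasing in $i$. At a point with $z_1=z_2=z_3<z_4<\cdots<z_p$, exactly two constraints are active, and $\nu_1\cdot\nu_2=-1/2$. Hence $\qU$ is not minimax for any $|\alpha|<1$ and any variances, although it dominates $\qm$ for $\alpha=\pm1$.
\end{example}

\begin{example} (Compact sets) Every triangle has an acute angle, so dominance fails for all its sufficiently large dilates. Central symmetry does not restore dominance. The rhombus $\{|z_1|+2|z_2|\le m\}$ has $\nu_1\cdot\nu_2=-3/5$ at the vertex $(m,0)$, and is a counterexample for large $m$.
\end{example}

\begin{remark} (Incorrect information) For $p=1$ and $A=[0,\infty)$, step {\bf (I)} in the proof of Theorem \ref{products} shows that $\Delta_\alpha(\theta)$ has the sign of $\theta_1-\theta_2$ for all $\theta\in\R^2$ and $|\alpha|<1$. Thus $\qU$ is strictly worse than $\qm$ exactly when the assumed order is false.
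\end{remark}

\begin{remark} (One sample) Suppose that only $X_1$ is observed and that $\theta_1\in A$. Lemma \ref{reduction} remains valid with $X_2=\theta_2=0$ and $\sigma_2^2=0$: one omits the integration over $x_2$, and $\sigma_T^2=(1-\beta)\sigma_1^2$ is still positive. The case $\alpha=1$ is Hartigan's theorem itself. Theorem \ref{main} and Corollary \ref{polyhedra} therefore hold for this problem too. In particular, for $p\ge2$ the convex set theorem of Fourdrinier et al.\ (2011) extends to no loss with $|\alpha|<1$.
\end{remark}

\section{Concluding remarks}

Convexity of the information set guarantees that the truncated uniform prior improves on the equivariant predictive density in one dimension and under the two Kullback-Leibler losses, and in no other case. For the intermediate losses the shape of the set matters. Orthants, rectangles and balls always lead to an improvement, whereas a polyhedral cone with an acute dihedral angle never does.

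We have not characterized the individual convex sets for which dominance holds when $|\alpha|<1$. For an obtuse wedge, Theorem \ref{wedge} gives a strict gain at the apex, but we have not proved that $\Delta_\alpha\ge0$ on the whole wedge. The case of unknown variances is also not treated here.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lemma}{0}

The following bound was used in the proof of Proposition \ref{identity}, with $h=M^n$ and $h=M^{n-1}f$.

\begin{lemma}\label{growth}
Let $h$ be a positive, bounded, measurable function on $\R^p$, and let $0<t_0<t_1$. There is a constant $K$ such that, for all $t\in[t_0,t_1]$, $v\in\R^p$ and $i=1,\ldots,p$,
\[
|\partial_iP_th(v)|+|\partial_i^2P_th(v)|\le K(1+\|v\|^2)\,P_th(v).
\]
\end{lemma}

\pf Let $W$ have density $h(w)\phi_t(v-w)/P_th(v)$. Then
\[
\frac{\partial_iP_th(v)}{P_th(v)}=\frac{\E(W_i-v_i)}{t},\qquad
\frac{\partial_i^2P_th(v)}{P_th(v)}=\frac{\E(W_i-v_i)^2}{t^2}-\frac1t,
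\]
so it suffices to bound $\E\|W-v\|^2$ by a multiple of $1+\|v\|^2$. Jensen's inequality gives
\[
\exp\left(\frac{\E\|W-v\|^2}{4t}\right)\le\E\exp\left(\frac{\|W-v\|^2}{4t}\right)\le\frac{2^{p/2}\sup h}{P_th(v)} .
\]
Moreover, since $\|v-w\|^2\le2\|v\|^2+2\|w\|^2$,
\[
P_th(v)\ge e^{-\|v\|^2/t_0}\,(2\pi t_1)^{-p/2}\int_{\R^p}h(w)\,e^{-\|w\|^2/t_0}\,dw .
\]
Combining the last two inequalities and taking logarithms gives the result. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

Corcuera, J.M. and Giummol\`e, F. (1999). A generalized Bayes rule for prediction. {\em Scandinavian Journal of Statistics}, {\bf 26}, 265--279.

Fourdrinier, D., Marchand, \'E., Righi, A. and Strawderman, W.E. (2011). On improved predictive density estimation with parametric constraints. {\em Electronic Journal of Statistics}, {\bf 5}, 172--191.

George, E.I., Liang, F. and Xu, X. (2006). Improved minimax predictive densities under Kullback-Leibler loss. {\em Annals of Statistics}, {\bf 34}, 78--91.

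Hartigan, J.A. (2004). Uniform priors on convex sets improve risk. {\em Statistics \& Probability Letters}, {\bf 67}, 285--288.

L'Moudden, A. and Marchand, \'E. (2018). On predictive density estimation under $\alpha$-divergence loss. arXiv:1806.02600.

Marchand, \'E. and Sadeghkhani, A. (2017). On predictive density estimation with additional information. arXiv:1709.07778. A revised version appeared in {\em Electronic Journal of Statistics}, {\bf 12} (2018), 4209--4238. Numbered results are cited from the 2017 version.

Maruyama, Y. and Ohnishi, T. (2016). Harmonic Bayesian prediction under $\alpha$-divergence. arXiv:1605.05899.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\em Acta Scientiarum Mathematicarum (Szeged)}, {\bf 34}, 335--343.

\endgroup

\end{document}
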